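\documentclass[a4paper,10pt]{amsart}
\usepackage{microtype,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Semigroups with constant spectral radius]{The classification problem for matrix semigroups with constant spectral radius}
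\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup of real matrices has constant spectral radius if each of its elements has spectral radius one. Protasov and Voynov classified the irreducible ones in dimensions two and three, proposed a list for all dimensions, and asked whether it is complete. We answer this in the negative. A countable list exists precisely in dimensions at most three. Precisely from dimension eight on, there are examples that contain singular matrices although neither they nor their transposes preserve a finite union of non-trivial subspaces.
\end{abstract}

\maketitle

\section{Introduction}

A closed multiplicative semigroup $\cS$ of real $d\times d$ matrices has \emph{constant spectral radius}, or is \emph{c.s.r.}, if
\[
\rho(A)=1\quad\text{for all } A\in\cS .
\]
Throughout, semigroups are non-empty and closed, and the semigroup generated by a set is the closure of the set of its products. A finite set generates a c.s.r.\ semigroup exactly when its joint and lower spectral radii both equal one, so that all long products behave alike. The obvious examples are the closed subgroups of $\Or(d)$. We call $\cS$ \emph{irreducible} if it preserves no proper non-zero subspace of $\R^d$, and \emph{strongly irreducible} if it preserves no finite union of such subspaces. The \emph{rank} of $\cS$ is the least rank of its elements, and $\cS^T$ is the semigroup of their transposes.

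These semigroups have been studied from both an algebraic and a dynamical point of view. On the algebraic side, they arose in the work of Longstaff and Radjavi \cite{LR} and of Omladi\v{c} and Radjavi \cite{OR} on semigroups on which the spectral radius is multiplicative; see also Popov \cite{Po}. On the dynamical side, they are the degenerate case of the thermodynamic formalism for matrix products, in which all invariant measures have the same Lyapunov exponent; see Morris \cite{Mo} and Feng, Lo and Shen \cite{FLS}.

The systematic treatment is due to Protasov and Voynov \cite{PV}, who gave applications to switching systems, fractal curves and Euler's binary partition function. They reduced the general case to the irreducible one, and showed that the invertible elements of an irreducible c.s.r.\ semigroup are orthogonal in a suitable basis. The difficulty therefore lies with singular matrices. Protasov and Voynov settled the dimensions $d\leqslant3$ and the case of rank $d-1$. For general $d$ they described five classes of examples, built from orthogonal groups by explicit constructions such as block-monomial matrices and tensor products. They then asked whether this list accounts for all irreducible c.s.r.\ semigroups \cite[Problem~1]{PV}.

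In this paper, we show that it does not, and that no list of the same kind can. Two features of such a list are relevant. First, up to similarity it depends on discrete parameters only. Second, orthogonal groups aside, its members or their transposes act on finite families of subspaces. We use nothing else about the five classes. Each of the two features is enough by itself to make a list incomplete, and for each we find the exact dimension in which this happens.

Our starting point is to describe a semigroup by its elements of least rank.

\begin{definition}\label{def:frame}
A \emph{frame system} of type $(d,r)$ is a triple $\Phi=(\cU,\cV,G)$, where $G$ is a closed irreducible subgroup of $\Or(r)$ and $\cU,\cV$ are closed subsets of $\R^{d\times r}$, such that
\begin{enumerate}
\item[(i)] $\cU G=\cU$ and $\cV G=\cV$;
\item[(ii)] $V^TU\in G$ for all $U\in\cU$ and $V\in\cV$;
\item[(iii)] the columns of the matrices in $\cU$ span $\R^d$, as do those of the matrices in $\cV$.
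\end{enumerate}
The \emph{core} and the \emph{hull} of $\Phi$ are
\begin{align*}
\cK(\Phi)&:=\{UV^T: U\in\cU,\ V\in\cV\},\\
\cH(\Phi)&:=\{A\in\R^{d\times d}: A\,\cU\subseteq\cU,\ A^T\cV\subseteq\cV\}.
\end{align*}
\end{definition}

\begin{theorem}\label{main1}
A semigroup $\cS$ of $d\times d$ matrices is irreducible, c.s.r.\ and of rank $r$ if and only if $\cK(\Phi)\subseteq\cS\subseteq\cH(\Phi)$ for some frame system $\Phi$ of type $(d,r)$.
\end{theorem}

The idea behind Theorem~\ref{main1} is classical. The core is the minimal ideal of $\cS$, written as in Clifford's representation theory of completely simple semigroups \cite{Cl}. The theorem turns the classification problem into the study of the single condition (ii), and this condition has many more solutions than the known examples suggest. Our first main result determines the ranks for which a discrete list is possible. We say that a family of semigroups \emph{covers} $\cS$ if $\cS$ is similar to a subsemigroup of one of its members.

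\begin{theorem}\label{main2}
Let $1\leqslant r\leqslant d$, and consider the irreducible c.s.r.\ semigroups of rank $r$ in dimension $d$. If $r\in\{1,d-1,d\}$, then a finite family of c.s.r.\ semigroups covers all of them. If $2\leqslant r\leqslant d-2$, then no countable family of c.s.r.\ semigroups does.
\end{theorem}

So a complete countable list exists if and only if $d\leqslant3$. In dimension four we also find all of the frame systems responsible for the failure; they depend on one angle.

The examples behind Theorem~\ref{main2} still act on finitely many subspaces. One might therefore hope to recover a classification by allowing arbitrary finite configurations of subspaces. Our second main result shows that such a configuration is always present up to dimension seven, and need not be in any higher dimension.

\begin{theorem}\label{main3}
There is a c.s.r.\ semigroup $\cS$ of $d\times d$ matrices that contains a singular matrix, and for which both $\cS$ and $\cS^T$ are strongly irreducible, if and only if $d\geqslant8$. For each such $d$, one can take $\cS$ to be generated by finitely many rational matrices. For $d=8$, one can take the two generators
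\begin{equation}\label{eq:pair}
D=\begin{pmatrix}1&0\\0&\frac{3+4\ii}{5}\end{pmatrix}
\quad\text{and}\quad
E=\frac15\begin{pmatrix}3&4\jj\\3&4\jj\end{pmatrix},
\end{equation}
where a quaternion stands for the real $4\times4$ matrix of left multiplication by it.
\end{theorem}

We proceed as follows. In Section~\ref{sec:frames}, we prove Theorem~\ref{main1} and put frame systems into a normal form. Section~\ref{sec:moduli} contains the proof of Theorem~\ref{main2} and the classification in dimension four, and Section~\ref{sec:strong} contains the proof of Theorem~\ref{main3}. We examine our hypotheses in Section~\ref{sec:hyp} and close with some questions in Section~\ref{sec:end}.

\section{A frame system associated with $\cS$}\label{sec:frames}

In this section we prove the two directions of Theorem~\ref{main1} separately. We start with the one that produces examples.

\begin{proposition}\label{prop:suff}
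Let $\Phi$ be a frame system of type $(d,r)$. Then $\cK(\Phi)\subseteq\cH(\Phi)$ are compact semigroups, and every semigroup between them is irreducible, c.s.r.\ and of rank $r$.
\end{proposition}

\begin{proof}
The hull is clearly a closed semigroup. By (i) and (ii), we have $(UV^T)U'\in UG\subseteq\cU$ and $(UV^T)^TV'\in VG\subseteq\cV$. So the core is closed under products and lies in the hull.

By (iii), there are $V_1,\ldots,V_k\in\cV$ for which the linear map $U\mapsto(V_1^TU,\ldots,V_k^TU)$ is injective. It sends $\cU$ into $G^k$, so $\cU$ is compact. In the same way $\cV$ is compact, and hence so is the core. Similarly, there are $U_1,\ldots,U_l\in\cU$ for which $A\mapsto(AU_1,\ldots,AU_l)$ is injective, so the hull is compact.

Fix $U\in\cU$ and $V\in\cV$. For $A\in\cH(\Phi)$, the matrix $V^TAU$ is orthogonal. Thus $A$ has rank at least $r$, and $\|A\|\geqslant(\|U\|\,\|V\|)^{-1}$. The norms of the powers of $A$ are therefore bounded above and away from zero, which gives $\rho(A)=1$. The elements of the core have rank exactly $r$.

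Finally, let $x\neq0$. By (iii), there is $V\in\cV$ with $V^Tx\neq0$. Since $G$ is irreducible, the vectors $gV^Tx$ with $g\in G$ span $\R^r$. Hence the vectors $UgV^Tx$ with $U\in\cU$ and $g\in G$ span $\R^d$, and the core is irreducible.
\end{proof}

For the converse we need three known facts. An irreducible semigroup on which the spectral radius is bounded is itself bounded \cite[Prop.~2]{PV}. A compact semigroup contains an idempotent, and a compact subsemigroup of $\mathrm{GL}_r(\R)$ is a group; for these two, see Numakura \cite{Nu}.

\begin{proposition}\label{prop:nec}
Let $\cS$ be an irreducible c.s.r.\ semigroup of rank $r$. Then there is a frame system $\Phi$ of type $(d,r)$ with $\cK(\Phi)\subseteq\cS\subseteq\cH(\Phi)$.
\end{proposition}

\begin{proof}
The semigroup $\cS$ is compact and does not contain $0$. Its elements of rank $r$ form a compact semigroup, which contains an idempotent $P$. Write $P=U_0V_0^T$ with $U_0,V_0\in\R^{d\times r}$ and $V_0^TU_0=I$, and set
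\[
G:=V_0^T\cS\, U_0,\qquad \cU:=\cS\, U_0,\qquad \cV:=\cS^TV_0 .
\]
These sets are compact. Since $P\in\cS$, the set $G$ is a semigroup. Its elements are invertible, because $PAP=U_0(V_0^TAU_0)V_0^T$ has rank at least $r$ for each $A\in\cS$. So $G$ is a compact group. Replacing $(U_0,V_0)$ by $(U_0T,V_0T^{-T})$ for a suitable $T\in\mathrm{GL}_r(\R)$, we may assume that $G\subseteq\Or(r)$.

For $A,B\in\cS$, we have
\[
AU_0\,(V_0^TBU_0)=(APB)\,U_0
\quad\text{and}\quad
A^TV_0\,(V_0^TBU_0)^T=(BPA)^TV_0 .
\]
As $G^T=G$, this gives (i). Property (ii) holds by the definition of $G$, and (iii) holds because $\cS$ and $\cS^T$ are irreducible. If $L\subseteq\R^r$ is a non-zero $G$-invariant subspace, then $\cS U_0L$ spans $\R^d$. Applying $V_0^T$ shows that $GL=L$ spans $\R^r$. Thus $G$ is irreducible, and $\Phi=(\cU,\cV,G)$ is a frame system. Its core is $\cS P\cS\subseteq\cS$, and its hull contains $\cS$.
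\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec} together prove Theorem~\ref{main1}.

\begin{remark}\label{rem:full}
If $(\cU,\cV,G)$ is a frame system, then so is $(\cU\,\Or(r),\cV\,\Or(r),\Or(r))$, and the hull of the second contains that of the first. For questions of covering we may therefore assume that $G=\Or(r)$. \exend
\end{remark}

We now choose coordinates. A similarity $T\in\mathrm{GL}_d(\R)$ acts on frame systems by $U\mapsto TU$ and $V\mapsto T^{-T}V$. We call the sets $UG$ and $VG$ \emph{classes}. Pick one class in $\cU$ and one in $\cV$, with representatives satisfying $V_0^TU_0=I$. Then $\R^d=\ran U_0\oplus\ker V_0^T$, so after a similarity we have $U_0=V_0=\binom{I}{0}$. By (ii), the upper $r\times r$ block of every matrix in $\cU$ or $\cV$ lies in $G$. So every class has a unique representative
\[
U=\begin{pmatrix}I\\X\end{pmatrix}\quad\text{or}\quad V=\begin{pmatrix}I\\Y\end{pmatrix},
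\qquad X,Y\in\R^{m\times r},\quad m:=d-r .
\]
The resulting sets $\cX$ and $\cY$ make up the \emph{normal form} based at the two chosen classes. Each of them contains $0$, the columns of the matrices in each of them span $\R^m$, and
\begin{equation}\label{eq:normal}
I+Y^TX\in\Or(r)\quad\text{for all }X\in\cX\text{ and }Y\in\cY .
\end{equation}
We are still free to replace $(X,Y)$ by $(TXh,T^{-T}Yh)$, with $T\in\mathrm{GL}_m(\R)$ and $h\in G$. The simplest instance of \eqref{eq:normal} is solved by the following lemma.

\begin{lemma}\label{lem:refl}
Let $n,a\in\R^r$ with $|n|=1$. Then $I-2na^T$, or equivalently its transpose, is orthogonal if and only if $a\in\{0,n\}$.
\end{lemma}

\begin{proof}
Orthogonality means that $an^T+na^T=2aa^T$. Suppose that $a\neq0$. Applying both sides to vectors orthogonal to $a$ shows that $a=tn$ for some $t\neq0$, and then the equation reads $t=t^2$.
\end{proof}

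\section{A continuum of examples}\label{sec:moduli}

In this section we prove Theorem~\ref{main2}. We begin with the ranks for which there is a finite list. As mentioned in the Introduction, the ranks $d$ and $d-1$ were already treated by Protasov and Voynov.

\begin{proposition}\label{prop:finite}
If $r\in\{1,d-1,d\}$, then up to similarity there are finitely many frame systems of type $(d,r)$ with $G=\Or(r)$. For $r=1$, their hulls are finite.
\end{proposition}

\begin{proof}
If $r=d$, the normal form gives $\cU=\cV=\Or(d)$.

If $r=d-1$, then $\cX$ and $\cY$ consist of row vectors, and we may assume that $-2e_1^T\in\cY$. Lemma~\ref{lem:refl} and the spanning condition give $\cX=\{0,e_1^T\}$. A second use of the lemma gives $\cY=\{0,-2e_1^T\}$.

If $r=1$, we may assume that $\cV$ contains the standard basis, so that $\cU\subseteq\{\pm1\}^d$. The set $\cU$ also contains a basis, so each choice of $\cU$ leaves at most $2^d$ possible elements of $\cV$. An element of the hull is determined by its action on the finite set $\cU$.
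\end{proof}

Now let $r\geqslant2$ and $m=d-r\geqslant2$. For $\vartheta\in[0,\pi/2]$, choose unit vectors $n_1,\ldots,n_m\in\R^r$ with $n_1^Tn_2=\cos\vartheta$, and let $s_i:=I-2n_in_i^T$. With $e_1,\ldots,e_m$ the standard basis of $\R^m$, set
\begin{equation}\label{eq:XY}
X_0=Y_0:=0,\qquad X_i:=e_in_i^T,\qquad Y_i:=-2e_in_i^T\qquad(1\leqslant i\leqslant m),
\end{equation}
and put $U_i:=\binom{I}{X_i}$ and $V_i:=\binom{I}{Y_i}$. Then
\[
V_j^TU_i=\begin{cases}s_i&\text{if } i=j\geqslant1,\\ I&\text{otherwise.}\end{cases}
\]
So the classes $U_i\Or(r)$ and $V_i\Or(r)$ form a frame system with group $\Or(r)$. Its core $\cK_\vartheta$ is an irreducible c.s.r.\ semigroup of rank $r$. It contains the idempotents $P_0:=U_0V_0^T$ and $P_i:=U_is_iV_i^T$, and these record the angle, since
\begin{equation}\label{eq:trace}
\tr(P_0P_1P_0P_2)=\tr(s_1s_2)=r-4+4\cos^2\vartheta .
\end{equation}
We need to show that the angle cannot be lost inside a larger c.s.r.\ semigroup.

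\begin{lemma}\label{lem:max}
A c.s.r.\ semigroup of $r\times r$ matrices that contains $\Or(r)$ is equal to $\Or(r)$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_r$ be the singular values of one of its elements. The semigroup contains $\diag(\sigma_1,\ldots,\sigma_r)$, so $\max_i\sigma_i=1$. It also contains the $r$ diagonal matrices obtained by permuting these entries cyclically. Their product is $\sigma_1\cdots\sigma_rI$, so $\sigma_1\cdots\sigma_r=1$. Hence every $\sigma_i$ equals $1$.
\end{proof}

\begin{proposition}\label{prop:idem}
A c.s.r.\ semigroup $\cT$ that contains $\cK_\vartheta$ has at most $4^m$ idempotents of rank $r$.
\end{proposition}

\begin{proof}
The semigroup $\cT$ is irreducible, hence compact. As $P_0\in\cT$, the set $V_0^T\cT U_0$ is a semigroup. It is c.s.r., since $\rho(V_0^TAU_0)=\rho(AP_0)=1$ for $A\in\cT$. It contains $\Or(r)$, since $U_0gV_0^T\in\cT$ for all $g\in\Or(r)$. By Lemma~\ref{lem:max}, it equals $\Or(r)$. Therefore, for all $A\in\cT$ and all $i,j$,
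\begin{equation}\label{eq:VAU}
V_j^TAU_i=V_0^T\,(U_0V_j^T)A(U_iV_0^T)\,U_0\in\Or(r).
\end{equation}

Let $A\in\cT$ have rank $r$. By \eqref{eq:VAU}, we can write $AU_0=\binom{I}{X}g$ with $g\in\Or(r)$, and $A$ has the same range as $\binom{I}{X}$. Again by \eqref{eq:VAU}, the matrix
\[
V_j^T\binom{I}{X}=I-2n_j\,(e_j^TX)
\]
is orthogonal for $1\leqslant j\leqslant m$. By Lemma~\ref{lem:refl}, the $j$th row of $X$ is $0$ or $n_j^T$. So there are at most $2^m$ possibilities for the range of $A$. The same argument applies to $A^TV_0$, with the $U_i$ in place of the $V_j$, and leaves at most $2^m$ possibilities for the kernel of $A$. An idempotent is determined by its range and its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The first assertion follows from Theorem~\ref{main1}, Remark~\ref{rem:full} and Proposition~\ref{prop:finite}. For the second, let $\cT$ be a c.s.r.\ semigroup that covers some $\cK_\vartheta$. By Proposition~\ref{prop:idem}, it has finitely many idempotents of rank $r$, so the products of four of them have finitely many traces. By \eqref{eq:trace}, the semigroup $\cT$ covers $\cK_\vartheta$ for only finitely many $\vartheta\in[0,\pi/2]$. A countable family therefore misses all but countably many of the $\cK_\vartheta$.
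\end{proof}

In dimension four, the only rank not dealt with by Proposition~\ref{prop:finite} is two. Here the angle $\vartheta$ turns out to be the only continuous parameter that a list requires.

\begin{proposition}\label{prop:four}
Every frame system of type $(4,2)$ with $G=\Or(2)$ has a normal form of one of the following kinds.
\begin{enumerate}
\item[(a)] One of $\cX,\cY$ is $\{0,I\}$, and the other lies in $\{g-I:g\in\Or(2)\}$.
\item[(b)] For some unit vectors $n_1,n_2$, in the notation of \eqref{eq:XY},
\[
\cX\subseteq\{0,X_1,X_2,X_1+X_2\}\quad\text{and}\quad\cY\subseteq\{0,Y_1,Y_2,Y_1+Y_2\},
\]
and the two sums are both present only if $n_1\perp n_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call two classes in $\cV$ \emph{complementary} if their columns together span $\R^4$. In a normal form based at one of them, this says that the matrix $Y$ of the other is invertible. If $\cV$ has only two classes, then they are complementary and we obtain (a). The same holds for $\cU$. So we may assume that each has at least three classes.

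We claim that no class in $\cV$ is complementary to two others. If one were, then basing the normal form there, we could assume that $\cY$ contains $I$ and an invertible $Y\neq I$. Every $X\in\cX$ is then of the form $g-I$ with $g\in\Or(2)$. If $g=I-2nn^T$ is a reflection, then \eqref{eq:normal} and Lemma~\ref{lem:refl} give $Y^Tn=n$. If all $g\neq I$ were reflections, these vectors $n$ would span $\R^2$, forcing $Y=I$. So some $g\neq I$ is a rotation. Identify $\R^2$ with $\C$. Since $Y^T(g-I)$ is invertible, $I+Y^T(g-I)$ is a rotation too, and so $Y^T$ is multiplication by a complex number $y\notin\{0,1\}$. This fixes no unit vector, so no reflection occurs. The rotations $z$ that occur lie on the two distinct circles $|z|=1$ and $|1+y(z-1)|=1$. Hence $\cX$ has at most two elements. This contradiction proves the claim.

It follows that there are $W_0,W_1,W_2\in\cV$ whose columns together span $\R^4$, and such that the class of $W_0$ is complementary to neither of the other two. Indeed, if there is a complementary pair, we take it for $W_1,W_2$ and take $W_0$ in any third class. If there is none, any spanning triple will do.

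Base the normal form at $W_0$ and at any class in $\cU$. The matrices in $\cY$ belonging to $W_1$ and $W_2$ have rank one and different ranges, so we may take them to be $-2e_1n_1^T$ and $-2e_2n_2^T$. By Lemma~\ref{lem:refl}, the $i$th row of each $X\in\cX$ is $0$ or $n_i^T$. Which of the two occurs is recorded by $W_i^TU(W_0^TU)^{-1}$, a matrix that depends only on the class of $U$ and not on the normal form. Thus the classes in $\cU$ embed in a product of two sets of size two. There are at least three classes, so one of them has a neighbour differing only in the first coordinate and a neighbour differing only in the second.

Now base the normal form at that class and at $W_0$, and choose $n_1,n_2$ accordingly. Then $X_1,X_2\in\cX$, and Lemma~\ref{lem:refl} gives the inclusion for $\cY$. Finally, if both sums are present, then $I-2n_1n_1^T-2n_2n_2^T$ is orthogonal with trace $-2$. So it equals $-I$, and $n_1\perp n_2$.
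\end{proof}

\section{Strongly irreducible examples}\label{sec:strong}

In this section we prove Theorem~\ref{main3}. We need a frame system in which both the ranges and the kernels move continuously. The non-commutativity of the quaternions provides one.

\begin{proposition}\label{prop:exist}
For each $d\geqslant8$, there are finitely many rational $d\times d$ matrices that generate a c.s.r.\ semigroup $\cS$ of rank $d-4$ for which $\cS$ and $\cS^T$ are strongly irreducible. For $d=8$, the pair \eqref{eq:pair} has this property.
\end{proposition}

\begin{proof}
We identify a quaternion with the matrix of left multiplication by it on $\R^4$, so that transposition is conjugation. The unit quaternions then form a subgroup $G$ of $\SO(4)$ which is transitive on the unit sphere. For $z$ in the circle $\T\subseteq\C$, define the $8\times4$ matrices $U(z)$ and $V(z)$ by
\[
U(z):=\begin{pmatrix}1\\z\end{pmatrix}
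\quad\text{and}\quad
V(z)^T:=\tfrac15\begin{pmatrix}3&4\jj z\end{pmatrix}.
\]
Then
\[
V(w)^TU(z)=q(wz),\qquad\text{where } q(z):=\tfrac15(3+4\jj z).
\]
Since $\jj z$ is a unit quaternion with real part zero, we have $q(z)\in G$. Moreover,
\begin{equation}\label{eq:span}
\ran U(z)+\ran U(w)=\ran V(z)+\ran V(w)=\R^d\qquad(z\neq w).
\end{equation}
So $\cU=U(\T)G$ and $\cV=V(\T)G$ define a frame system $\Phi$ of type $(8,4)$.

Put $\zeta:=(3+4\ii)/5$. We have $E=U(1)V(1)^T$, as well as $DU(z)=U(\zeta z)$ and $D^TV(z)=V(\zeta z)$. So the semigroup $\cS$ generated by $D$ and $E$ lies in $\cH(\Phi)$. As $\zeta$ is not an algebraic integer, it is not a root of unity, and $\cS$ contains $D_z:=\diag(1,z)$ for all $z\in\T$. Since
\[
E\,D_z\cdot U(1)\,g\,V(1)^T=U(1)\,q(z)g\,V(1)^T,
\]
the semigroup $\cS$ contains $U(1)gV(1)^T$ for every $g$ in the closed semigroup generated by $q(\T)$. The latter is an infinite closed subgroup of $G$. A proper such subgroup is a maximal torus or its normaliser, and in these groups any two squares commute. But $q(1)^2$ and $q(\ii)^2$ do not commute, so the subgroup is all of $G$. Multiplying by the matrices $D_z$ on both sides gives $\cK(\Phi)\subseteq\cS$.

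For $d=8+s$ with $s\geqslant1$, let $r=4+s$. Replace $U(z)$, $V(z)$, $q(z)$ and $D$ by their direct sums with $I_s$, and replace $G$ by $\SO(r)$. This gives a frame system $\Phi$ of type $(d,r)$ which still satisfies \eqref{eq:span}. The map $h\mapsto U(1)\,h\,q(1)^{-1}V(1)^T$ is multiplicative on $\SO(r)$. As generators we take $D$ and the images of the rotations through $\arg\zeta$ in the coordinate planes. These rotations are rational and generate $\SO(r)$ as a closed semigroup. So again $\cK(\Phi)\subseteq\cS\subseteq\cH(\Phi)$.

In both cases, $\cS$ is c.s.r.\ of rank $d-4$ by Theorem~\ref{main1}. Suppose that it preserves a finite union $\mathcal L$ of proper non-zero subspaces. Choose $x\in\mathcal L$ and $V\in\cV$ with $V^Tx\neq0$. Then $\mathcal L$ contains all multiples of $U(z)gV^Tx$, for $z\in\T$ and $g\in G$. As $G$ is transitive on the sphere, $\mathcal L$ contains $\ran U(z)$ for every $z$. Each of these ranges lies in a single member of the union, so two of them lie in the same member. This contradicts \eqref{eq:span}. Exchanging the roles of $U$ and $V$ gives the same conclusion for $\cS^T$.
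\end{proof}

It remains to rule out the dimensions $d\leqslant7$. For the rest of this section, the words closed, open, dense and irreducible, when applied to sets of matrices other than semigroups, refer to the real Zariski topology.

\begin{lemma}\label{lem:zariski}
Let $\cS$ be a c.s.r.\ semigroup of rank $r<d$ for which $\cS$ and $\cS^T$ are strongly irreducible, and let $m=d-r$. Then there are irreducible algebraic sets $\cX,\cY\subseteq\R^{m\times r}$ satisfying \eqref{eq:normal}, each of which contains $0$ and has columns spanning $\R^m$.
\end{lemma}

\begin{proof}
Take a frame system as in Theorem~\ref{main1}. Let $Z_1,\ldots,Z_k$ be the irreducible components of the closure of $\cU$, and let $L_i$ be the span of the columns of the matrices in $Z_i$. Each $A\in\cS$ maps every $Z_i$ into some $Z_j$. So $\cS$ preserves $L_1\cup\cdots\cup L_k$, and the columns of some component $Z$ span $\R^d$. In the same way, the closure of $\cV$ has a component $Z'$ whose columns span $\R^d$.

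The condition $V^TU\in\Or(r)$ is polynomial, so it holds on $Z\times Z'$. We may thus pass to a normal form of $(Z\,\Or(r),Z'\,\Or(r),\Or(r))$. The set $\cX$ is the image of $Z$ under the polynomial map that takes $U$ to the lower block of $U(V_0^TU)^T$. Hence $\cX$ is irreducible, and so, likewise, is $\cY$. Their closures have the required properties.
\end{proof}

We use two classical results on algebraic sets. A real algebraic set has finitely many connected components in the Euclidean topology \cite{Wh}. Also, if $R$ is a finitely generated commutative $\C$-algebra without zero divisors, then the group $R^\times/\C^\times$ is finitely generated; this is due to Rosenlicht \cite{Ro} and Samuel \cite{Sa}.

\begin{lemma}\label{lem:rank3}
Each of the sets $\cX$ and $\cY$ in Lemma~\ref{lem:zariski} contains a matrix of rank at least three.
\end{lemma}

\begin{proof}
Write $g(X,Y):=I+Y^TX$. The determinant of $g$ takes only the values $\pm1$ on the irreducible set $\cX\times\cY$, and $g(0,0)=I$. So $g$ takes values in $\SO(r)$. By the spanning condition, $g$ is not identically $I$. In particular, $r\geqslant2$.

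Suppose that every $X\in\cX$ has rank at most two. For each $X$, choose orthonormal vectors $a,b\in\R^r$ whose span contains the rows of $X$. Then $g(X,Y)$ fixes the orthogonal complement of this plane pointwise, so it acts on the plane as a rotation. This rotation is given by the complex number
\[
z_X(Y):=a^Tg(X,Y)\,a+\ii\, b^Tg(X,Y)\,a .
\]
Let $R$ be the algebra of complex-valued polynomial functions on $\cY$. It has no zero divisors, because $\cY$ is irreducible. We have $z_X\overline{z_X}=1$ and $z_X(0)=1$, so $z_X$ is a unit of $R$ that is determined by its class modulo $\C^\times$. There are therefore only countably many distinct functions $z_X$.

Now fix $Y$. The polynomial
\[
X\mapsto\tr(Y^TX)=2\operatorname{Re}z_X(Y)-2
\]
takes countably many values on $\cX$. So it is constant on each connected component, and takes finitely many values. By irreducibility it is constant, and it vanishes at $X=0$. Thus $z_X(Y)=1$ for all $X$ and $Y$, and $g$ is identically $I$, a contradiction. The statement for $\cY$ follows by transposition.
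\end{proof}

\begin{proposition}\label{prop:seven}
Under the assumptions of Lemma~\ref{lem:zariski}, one has $d\geqslant8$.
\end{proposition}

\begin{proof}
We keep the notation $g(X,Y)$ and suppose that $r+m\leqslant7$. As $g(X,Y)\in\SO(r)$, the matrix $Y^TX=g(X,Y)-I$ has even rank. This rank is at most $\min(r,m)\leqslant3$, so it is at most two. If we choose $X$ and $Y$ as in Lemma~\ref{lem:rank3}, then Sylvester's rank inequality gives $2\geqslant3+3-m$. So $m\geqslant4$ and $r\geqslant3$, which leaves only $r=3$ and $m=4$.

Let $\cX^\circ$ and $\cY^\circ$ be the dense open subsets of matrices of rank three. For $X\in\cX^\circ$ and $Y\in\cY^\circ$, the subspaces $\ker X^T$ and $\ker Y^T$ are lines in $\R^4$. Since $X$ is injective and $Y^TX$ is singular, we have
\[
\ker Y^T\subseteq\ran X=(\ker X^T)^\perp .
\]
Let $M$ be the span of all the lines $\ker X^T$, and let $N$ be the span of all the lines $\ker Y^T$. Then $M\perp N$. If $M$ were a line, the columns of all matrices in $\cX^\circ$, and so in $\cX$, would lie in $M^\perp$. Hence $\dim M\geqslant2$, and likewise $\dim N\geqslant2$. So both $M$ and $N$ are planes, with $N\subseteq\ran X$ and $M\subseteq\ran Y$.

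The preimages $X^{-1}N$ and $Y^{-1}M$ are therefore planes in $\R^3$. Let $\sigma_X$ and $\tau_Y$ be the orthogonal reflections in them. For $x\in X^{-1}N$ and $y\in Y^{-1}M$, we have
\[
y^T\big(g(X,Y)x-x\big)=(Yy)^T(Xx)=0 .
\]
So $g(X,Y)x$ and $x$ have the same length and the same orthogonal projection onto $Y^{-1}M$. This means that $g(X,Y)x\in\{x,\tau_Yx\}$. A plane is not the union of two proper subspaces, so $g(X,Y)$ agrees on $X^{-1}N$ with $I$ or with $\tau_Y$. An element of $\SO(3)$ is determined by its restriction to a plane. Hence
\[
g(X,Y)=I\quad\text{or}\quad g(X,Y)=\tau_Y\sigma_X .
\]

Since $g$ is not identically $I$, the second alternative holds on a dense open subset of $\cX\times\cY$. It follows that the polynomial identity
\[
g(X,Y)=g(X',Y)\,g(X',Y')^T\,g(X,Y')
\]
holds on a dense open subset of $\cX^2\times\cY^2$, and so everywhere. Taking $X'=0$ and $Y'=0$ shows that $g$ is identically $I$, a contradiction.
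\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:seven} together prove Theorem~\ref{main3}.

\section{Comments on the hypotheses}\label{sec:hyp}

Theorem~\ref{main3} asks for a singular element and for strong irreducibility on both sides. In this section, we explain the role of these conditions.

Without a singular element there is nothing to prove, as $\SO(d)$ shows. Strong irreducibility on one side is also easy to arrange. Take the core of the largest frame system in Proposition~\ref{prop:four}(a), with $\cY=\{0,I\}$. Its ranges include infinitely many pairwise complementary planes, so it is strongly irreducible by the argument that ends the proof of Proposition~\ref{prop:exist}. Its transpose, however, preserves a union of two planes. Thus, for singular matrices, strong irreducibility does not pass to the transpose.

The two-sided condition is the one that the known constructions cannot meet. Call a c.s.r.\ semigroup \emph{elementary} if it is similar to a subgroup of $\Or(d)$, or if it or its transpose is not strongly irreducible. This property is preserved under similarity, transposition and passage to subsemigroups. It is also preserved under tensor products: if one factor preserves a finite union of subspaces $L_i$, then the product preserves the union of the subspaces $L_i\otimes\R^{d'}$. A semigroup of block matrices with at least two block columns, and with one non-zero block in each, is elementary, because it preserves the union of the coordinate blocks. So is any semigroup of rank $r<d$ whose elements of rank $r$ have only finitely many ranges, or only finitely many kernels. In these terms, Theorem~\ref{main3} says that every c.s.r.\ semigroup in dimension $d$ is elementary if and only if $d\leqslant7$.

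Finally, the phenomenon in Theorem~\ref{main2} does not depend on allowing infinitely many generators. For $d=4$ and $\vartheta/\pi$ irrational, the reflections $s_1$ and $s_2$ generate a dense subgroup of $\Or(2)$. We have $P_0P_iP_0=U_0s_iV_0^T$ and, with $s_0:=I$,
\[
P_i\,(U_0gV_0^T)\,P_j=U_i\,s_igs_j\,V_j^T .
\]
So $\cK_\vartheta$ is generated by the three idempotents $P_0$, $P_1$ and $P_2$.

\section{Concluding remarks}\label{sec:end}

We have seen that the classification of c.s.r.\ semigroups changes character twice. Continuous parameters appear in dimension four, and invariant finite configurations of subspaces can disappear from dimension eight on.

Beyond these thresholds, examples are plentiful. Let $g(x,y)$ be any $\Or(r)$-valued function on a product of two sets whose entries are finite sums of products of a function of $x$ and a function of $y$. Write $g(x,y)=V(y)^TU(x)$ with $d\times r$ matrices $U(x)$ and $V(y)$, and with $d$ as small as possible. Minimality gives the spanning condition. So the closures of the sets of all $U(x)h$ and all $V(y)h$, with $h\in\Or(r)$, form a frame system. In particular, every group word in two variables $x,y\in\Or(r)$ gives rise to an irreducible c.s.r.\ semigroup. It would be interesting to know which of these are non-elementary, and to describe all non-elementary examples in dimension eight.

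One can also ask for the corresponding thresholds over $\C$. The pair \eqref{eq:pair} may be read as a pair of complex $4\times4$ matrices. Our lower bound, however, uses the fact that $g-I$ has even rank for $g\in\SO(r)$, and this has no analogue for unitary matrices.

\end{document}
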